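\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks, linkcolor=blue, citecolor=magenta]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gitq}{/\hspace{-0.1cm}/}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\hess}{hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Associated Forms and Bezoutians]{Associated Forms and Bezoutians:\\ A Short Proof in the Binary Case}
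\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{AI2}, Alper and Isaev proved that every regular $\GL_2$-invariant function of nondegenerate binary forms of degree $d\ge 3$ is obtained by evaluating, on the associated form, an invariant function that is regular wherever the catalecticant is nonzero. Their argument, like the later one of Fedorchuk and Isaev, rests on geometric invariant theory. We give a short constructive proof by multilinear algebra. The Bezoutian of the two partial derivatives of a form is, up to a constant, the inverse of the catalecticant matrix of its associated form, and every invariant of even degree is a polynomial in the coefficients of this Bezoutian.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The subject of this paper is a theorem of Alper and Isaev on the invariants of binary forms. Let $V$ be a complex vector space with coordinates $x_1,\dots,x_n$, $n\ge 2$, and let $y_1,\dots,y_n$ be the dual coordinates on $V^{\vee}$. Write $\cO(V)_d$ for the space of forms of degree $d\ge 3$ on $V$, and $\cO(V)_{d,\Delta}$ for the open set where the discriminant $\Delta$ is nonzero. Thus $f\in\cO(V)_{d,\Delta}$ exactly when the derivatives $f_i:=\partial f/\partial x_i$ have no common zero other than the origin. For such $f$, the component of degree $n(d-2)$ of the Milnor algebra $\CC[x_1,\dots,x_n]/(f_1,\dots,f_n)$ is a line spanned by the class of the Hessian $\hess(f):=\det(\partial^2f/\partial x_i\partial x_j)$ (see \cite[p.~187]{SS}). Hence the congruence
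\begin{equation}\label{E:def}
(y_1x_1+\dots+y_nx_n)^{n(d-2)}\equiv A(f)(y)\cdot\hess(f) \mod (f_1,\dots,f_n)
\end{equation}
defines a form $A(f)\in\cO(V^{\vee})_{n(d-2)}$, the {\it associated form}\, of $f$.

Associated forms arose in \cite{EI} as a way of reading off the invariants of a homogeneous hypersurface singularity from its Milnor algebra. That all invariants can be read off in this way was conjectured in \cite{EI}, \cite{AI1}:

\begin{conjecture}\label{C:main}
Each regular $\GL(V)$-invariant function on $\cO(V)_{d,\Delta}$ has the form $J\circ A$, where $J$ is a rational invariant function on $\cO(V^{\vee})_{n(d-2)}$ that is defined at every associated form.
\end{conjecture}

For $n=2$, Alper and Isaev obtained a sharper statement \cite[Thm.~1.2]{AI2}, which prescribes where $J$ is regular. In it, $V$ and $V^{\vee}$ are both identified with $\CC^2$, and the subscript $\Cat$ denotes the nonvanishing locus of the catalecticant (see Section \ref{S:cat}).

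\begin{theorem}\label{T:binary}
Let $d\ge 3$. Then $A\bigl(\cO(\CC^2)_{d,\Delta}\bigr)\subseteq\cO(\CC^2)_{2(d-2),\Cat}$. Moreover, if $I$ is a regular $\GL_2$-invariant function on $\cO(\CC^2)_{d,\Delta}$, then $I=J\circ A$ for some regular $\GL_2$-invariant function $J$ on $\cO(\CC^2)_{2(d-2),\Cat}$.
\end{theorem}

The proof in \cite{AI2} factors $A$ through the map $\nabla\colon f\mapsto\langle f_1,f_2\rangle$ to a Grassmannian. Most of the work goes into showing that $\nabla$ induces a closed immersion of GIT quotients. This involves the Hilbert--Mumford criterion, a finiteness lemma of Luna, the normality of the image (obtained from the Cohen--Macaulay property of determinantal varieties and Serre's criterion), and Zariski's Main Theorem. Later, Fedorchuk and Isaev \cite{FI2} established Conjecture \ref{C:main} for all $n$ using the same factorization, the stability theorems of \cite{F}, \cite{FI1}, and Luna's slice theorem.

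Here we prove Theorem \ref{T:binary} by writing $J$ down, with no use of quotients, stability or normality. Beyond the definition of $A$, we quote two textbook results: the first fundamental theorem for $\SL_2$ and Hall's marriage theorem. Both are stated in Section \ref{S:brackets}. We treat only the case $n=2$.

\medskip

\noindent{\bf Sketch of the proof of Theorem \ref{T:binary}.}
Let $B_f$ be the Bezoutian of $f_1$ and $f_2$. It amounts to a square matrix of size $d-1$ whose entries are quadratic in $f$. We show that:
\begin{enumerate}
\item the catalecticant matrix of $A(f)$ is invertible, with inverse $(d-1)^2B_f$;
\item every $\SL_2$-invariant of $f$ of even degree is an invariant polynomial in $B_f$.
\end{enumerate}
These are Propositions \ref{P:inverse} and \ref{P:even}, respectively. By (2), one can write $I(f)=Q(B_f)/(\det B_f)^r$. By (1), replacing $B_f$ in this expression with the inverse of the catalecticant matrix yields $J$. This is done in Section \ref{S:proof}.

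The tools are classical. The Bezoutian $B_f$ appears in Cayley's memoir \cite[No.~90]{C}, together with the fact that its determinant is the discriminant. Step (1) is a version of the known inverse relation between Hankel matrices and Bezoutians \cite{L}, and of the duality between Bezoutians and residues \cite{SS}. Step (2) uses the symbolic method (see \cite{KR}) and Lemma \ref{L:matching}, which is the inductive step of a theorem of Kempe \cite{K}. The proof we give of that lemma is due to Howard, Millson, Snowden and Vakil \cite[\S 2]{HMSV}. Our contribution is to apply the lemma to the symbolic letters of an invariant so as to obtain (2), and to observe that (1) and (2) imply Theorem \ref{T:binary}.

\section{The associated form and the Bezoutian}\label{S:bezoutian}

In this section, we fix notation and carry out step (1).

\subsection{Forms as linear functionals}\label{S:notation}
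From now on $V=\CC^2$ and $e:=d-2\ge 1$. We abbreviate $\cO(V)_k$ to $S_k$, so that $S_1=V^{\vee}$. For two points $u,v$ of $V$, or two points of $V^{\vee}$, the {\it bracket}\, $[u,v]:=u_1v_2-u_2v_1$ is $\SL_2$-invariant. We keep the dual action of $\GL_2$ on $V^{\vee}$. It differs from the standard action on $\CC^2$ by the automorphism $g\mapsto g^{-t}$, so the two actions have the same invariants. Note also that a function of forms of a given positive degree is $\GL_2$-invariant if and only if it is $\SL_2$-invariant and homogeneous of degree $0$.

To a form $F=\sum_i\binom{k}{i}c_i\,y_1^{k-i}y_2^i$ on $V^{\vee}$ we attach the linear functional $\lambda_F$ on $S_k$ given by $\lambda_F(x_1^{k-i}x_2^i)=c_i$. By the binomial theorem,
\begin{equation}\label{E:functional}
F(\alpha)=\lambda_F(\alpha^k)\quad\text{for all }\alpha\in S_1.
\end{equation}
The powers $\alpha^k$ span $S_k$, so \eqref{E:functional} determines $\lambda_F$, and therefore $F\mapsto\lambda_F$ is equivariant. Doing the same in each argument, we see that a polynomial $q$ on $(S_1)^N$ that is homogeneous of degree $k$ in every argument can be written as
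\begin{equation}\label{E:symbolic}
q(\alpha_1,\dots,\alpha_N)=\tilde q(\alpha_1^k,\dots,\alpha_N^k)
\end{equation}
for a unique $N$-linear form $\tilde q$ on $S_k$. By uniqueness, if $q$ is $\SL_2$-invariant, then so is $\tilde q$.

We view elements of $S_k\otimes S_k$ as polynomials in $u,v\in V$ of bidegree $(k,k)$. In terms of the basis $\mu_i:=x_1^{e-i}x_2^i$, $0\le i\le e$, of $S_e$, the {\it matrix}\, of
$$
T=\sum_{i,j}t_{ij}\,\mu_i(u)\mu_j(v)\in S_e\otimes S_e
$$
is $(t_{ij})$, and we set $\det T:=\det(t_{ij})$. This is a form of degree $d-1$ in $T$. It is $\SL_2$-invariant because $\SL_2$ acts on $S_e$ with determinant $1$.

\subsection{The catalecticant matrix and its inverse}\label{S:cat}
Let $F$ be a form of degree $2e$ on $V^{\vee}$, with coefficients $c_i$ as above. Its {\it catalecticant}\, is
$$
\Cat(F):=\det C(F),\quad\text{where }C(F):=(c_{i+j})_{0\le i,j\le e}.
$$
Observe that $C(F)$ is the Gram matrix, in the basis $\mu_i$, of the bilinear form $(h,h')\mapsto\lambda_F(hh')$ on $S_e$. If $\Cat(F)\ne0$, let $K_F\in S_e\otimes S_e$ be the element with matrix $C(F)^{-1}$. It is the tensor inverse to this bilinear form, and so does not depend on the choice of basis. Hence
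\begin{equation}\label{E:K}
\cO(V^{\vee})_{2e,\Cat}\to\{T\in S_e\otimes S_e\mid \det T\ne0\},\quad F\mapsto K_F
\end{equation}
is an $\SL_2$-equivariant morphism, homogeneous of degree $-1$.

\subsection{The Bezoutian}
Define a bilinear map $\omega\colon S_d\times S_d\to S_{d-1}\otimes S_{d-1}$ by
$$
\omega(g,h):=\frac{\partial g}{\partial x_1}\otimes\frac{\partial h}{\partial x_2}-\frac{\partial g}{\partial x_2}\otimes\frac{\partial h}{\partial x_1}.
$$
For $\alpha,\beta\in S_1$ we have
\begin{equation}\label{E:omega}
\omega(\alpha^d,\beta^d)=d^2\,[\alpha,\beta]\;\alpha^{d-1}\otimes\beta^{d-1},
\end{equation}
which shows in particular that $\omega$ is $\SL_2$-equivariant. For $f\in S_d$, the polynomial $\omega(f,f)$ vanishes whenever $u$ and $v$ are proportional. It is therefore divisible by the irreducible polynomial $[u,v]$:
\begin{equation}\label{E:bez}
\omega(f,f)=f_1(u)f_2(v)-f_2(u)f_1(v)=[u,v]\,B_f(u,v).
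\end{equation}
The quotient $B_f\in S_e\otimes S_e$ is the {\it Bezoutian}\, of $f_1$ and $f_2$. The map $f\mapsto B_f$ is quadratic and $\SL_2$-equivariant.

Differentiating \eqref{E:bez} with respect to $v_2$ and setting $u=v=x$, we get $x_1B_f(x,x)=f_1f_{22}-f_2f_{12}$, where $f_{ij}$ are the second derivatives of $f$. Euler's identities $(d-1)f_i=x_1f_{i1}+x_2f_{i2}$ turn this into
\begin{equation}\label{E:hess}
(d-1)\,B_f(x,x)=\hess(f).
\end{equation}

\begin{proposition}\label{P:inverse}
If $\Delta(f)\ne0$, then $\Cat(A(f))\ne0$ and $K_{A(f)}=(d-1)^2B_f$.
\end{proposition}

\begin{proof}
Set $\lambda:=\lambda_{A(f)}$. Comparing \eqref{E:def} with \eqref{E:functional}, we see that $\lambda$ is the functional on $S_{2e}$ that vanishes on $(f_1,f_2)\cap S_{2e}$ and takes the value $1$ at $\hess(f)$. Define a linear map $\Theta\colon S_e\to S_e$ by
$$
(\Theta h)(v):=\lambda\bigl(h(x)B_f(x,v)\bigr),
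$$
where $\lambda$ acts in the variable $x$. If $C(A(f))=(c_{i+j})$ and $B_f$ has matrix $(b_{ij})$, then $\Theta\mu_k=\sum_{i,j}c_{k+i}b_{ij}\,\mu_j$. So the proposition says precisely that $\Theta$ is multiplication by $(d-1)^{-2}$.

Suppose that $h\in S_e$ vanishes at a point $v\ne0$. Then $h(x)=[x,v]\,h'(x)$ with $h'\in S_{e-1}$, and by \eqref{E:bez}
$$
h(x)B_f(x,v)=h'(x)\bigl(f_1(x)f_2(v)-f_2(x)f_1(v)\bigr)\in(f_1,f_2).
$$
Hence $\Theta h$ also vanishes at $v$. It follows that every $h\in S_e$ with $e$ distinct zeros in $\PP^1$ is an eigenvector of $\Theta$. Such $h$ are dense in $S_e$ and $\Theta$ has finitely many eigenspaces, so $\Theta$ is a scalar. By \eqref{E:hess},
$$
\tr\Theta=\sum_{i,j}c_{i+j}b_{ij}=\lambda\bigl(B_f(x,x)\bigr)=\frac1{d-1}.
$$
As $\dim S_e=d-1$, the scalar is $(d-1)^{-2}$.
\end{proof}

\begin{cor}\label{C:disc}
For $f\in S_d$, one has $\det B_f\ne0$ if and only if $\Delta(f)\ne0$.
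\end{cor}

\begin{proof}
If $\Delta(f)\ne0$, apply the proposition. Otherwise $f_1$ and $f_2$ have a common zero $v\ne0$. Then $B_f(\,\cdot\,,v)=0$ by \eqref{E:bez}, so the matrix of $B_f$ annihilates the nonzero vector $(\mu_j(v))_j$.
\end{proof}

\section{Invariants of even degree}\label{S:even}

In this section, we carry out step (2). By \eqref{E:omega}, applying $\omega$ to the $d$th powers of two linear forms produces one bracket joining them. We therefore need to pair off the arguments of an invariant so that each pair is joined by a bracket.

\subsection{Products of brackets}\label{S:brackets}
We use the following two results.
\begin{itemize}
\item {\it The first fundamental theorem for $\SL_2$} \cite[Ch.~II, \S 6]{W}: the algebra of $\SL_2$-invariant polynomials in $\alpha_1,\dots,\alpha_N\in S_1$ is generated by the brackets $[\alpha_i,\alpha_j]$, $i<j$.
\item {\it Hall's marriage theorem} \cite{H}: if $E_1,\dots,E_m$ are finite sets and, for every $s$, the union of any $s$ of them has at least $s$ elements, then one can choose pairwise distinct elements $\sigma(i)\in E_i$, $i=1,\dots,m$.
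\end{itemize}

\begin{lemma}[cf.~\cite{K}, \cite{HMSV}]\label{L:matching}
Let $p$ be an $\SL_2$-invariant polynomial in $\alpha_1,\dots,\alpha_m$, $\beta_1,\dots,\beta_m\in S_1$ that is homogeneous of degree $d$ in each argument. Then
\begin{equation}\label{E:matching}
p=\sum_{\sigma}\,[\alpha_1,\beta_{\sigma(1)}]\cdots[\alpha_m,\beta_{\sigma(m)}]\;q_\sigma,
\end{equation}
where $\sigma$ runs over the permutations of $\{1,\dots,m\}$ and each $q_\sigma$ is an $\SL_2$-invariant polynomial, homogeneous of degree $d-1$ in each argument.
\end{lemma}

\begin{proof}
By the first fundamental theorem and linearity, we may take $p$ to be a product of brackets in which every argument occurs exactly $d$ times. The $\alpha$'s occur $md$ times in total, and so do the $\beta$'s. Hence $p$ has as many factors of type $[\alpha,\alpha']$ as of type $[\beta,\beta']$. If this number is positive, the Pl\"ucker identity
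$$
[\alpha,\alpha'][\beta,\beta']=[\alpha,\beta][\alpha',\beta']-[\alpha,\beta'][\alpha',\beta]
$$
writes $p$ as a difference of two products for which it is smaller. By induction, we may assume that all factors of $p$ have the form $[\alpha_i,\beta_j]$.

Let $E_i$ be the set of those $j$ for which $[\alpha_i,\beta_j]$ is a factor. Any $s$ of the $\alpha$'s occur in $sd$ factors, counted with multiplicity, whereas each $\beta_j$ occurs in only $d$. So the union of any $s$ of the sets $E_i$ has at least $s$ elements. Hall's theorem gives a permutation $\sigma$ such that every $[\alpha_i,\beta_{\sigma(i)}]$ is a factor, and we let $q_\sigma$ be the product of the remaining factors.
\end{proof}

\subsection{Expressing an invariant through the Bezoutian}

\begin{proposition}\label{P:even}
Let $P$ be an $\SL_2$-invariant form of degree $2m$ on $S_d$. Then there is an $\SL_2$-invariant form $Q$ of degree $m$ on $S_e\otimes S_e$ such that $P(f)=Q(B_f)$ for all $f\in S_d$.
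\end{proposition}

\begin{proof}
We may assume that $m\ge1$. Let $\tilde p$ be the symmetric $2m$-linear form on $S_d$ with $\tilde p(f,\dots,f)=P(f)$. It is $\SL_2$-invariant, so the polynomial
$$
p:=\tilde p(\alpha_1^d,\dots,\alpha_m^d,\beta_1^d,\dots,\beta_m^d)
$$
has an expansion \eqref{E:matching}. By \eqref{E:symbolic}, each $q_\sigma$ comes from an invariant $2m$-linear form on $S_{d-1}$. Grouping the arguments of this form in pairs according to $\sigma$ and rescaling, we obtain an invariant $m$-linear form $L_\sigma$ on $S_{d-1}\otimes S_{d-1}$ with
$$
q_\sigma=d^{2m}\,L_\sigma\bigl(\alpha_1^{d-1}\otimes\beta_{\sigma(1)}^{d-1},\ \dots,\ \alpha_m^{d-1}\otimes\beta_{\sigma(m)}^{d-1}\bigr).
$$
In view of \eqref{E:omega}, expansion \eqref{E:matching} now states that
$$
\tilde p(g_1,\dots,g_m,h_1,\dots,h_m)=\sum_\sigma L_\sigma\bigl(\omega(g_1,h_{\sigma(1)}),\dots,\omega(g_m,h_{\sigma(m)})\bigr)
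$$
whenever $g_1,\dots,g_m,h_1,\dots,h_m$ are $d$th powers of linear forms. Both sides are multilinear and the $d$th powers span $S_d$, so the identity holds for all $g_i,h_i\in S_d$. Set all of them equal to $f$. By \eqref{E:bez}, we get $P(f)=Q(B_f)$ with
$$
Q(T):=\sum_\sigma L_\sigma\bigl([u,v]\,T,\dots,[u,v]\,T\bigr).
$$
The form $Q$ has degree $m$, and it is invariant because $[u,v]$ and the $L_\sigma$ are.
\end{proof}

\section{Proof of Theorem \ref{T:binary}}\label{S:proof}

We now combine the two steps.

\begin{proof}[Proof of Theorem {\rm\ref{T:binary}}]
The first assertion is part of Proposition \ref{P:inverse}. For the second, let $I$ be a regular $\GL_2$-invariant function on $\cO(\CC^2)_{d,\Delta}$. By Corollary \ref{C:disc}, this set is the nonvanishing locus of $\det B_f$, which is an $\SL_2$-invariant form of degree $2(d-1)$ in $f$. Hence $I(f)=P(f)/(\det B_f)^r$ for some integer $r\ge0$ and some polynomial $P$ on $S_d$. Since $I$ is $\GL_2$-invariant, $P$ is an $\SL_2$-invariant form of the even degree $2r(d-1)$.

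By Proposition \ref{P:even}, we have $P(f)=Q(B_f)$ for an $\SL_2$-invariant form $Q$ of degree $r(d-1)$. The function
$$
R(T):=\frac{Q(T)}{(\det T)^r}
$$
is regular on $\{\det T\ne0\}$, is $\SL_2$-invariant and homogeneous of degree $0$, and satisfies $I(f)=R(B_f)$. Let $J$ be its composition with the morphism \eqref{E:K}:
\begin{equation}\label{E:J}
J(F):=R(K_F)=\Cat(F)^r\,Q(K_F).
\end{equation}
Then $J$ is regular on $\cO(\CC^2)_{2(d-2),\Cat}$. It is $\SL_2$-invariant and homogeneous of degree $0$, hence $\GL_2$-invariant. Finally, for $\Delta(f)\ne0$, Proposition \ref{P:inverse} gives
\[
J(A(f))=R\bigl((d-1)^2B_f\bigr)=R(B_f)=I(f).\qedhere
\]
\end{proof}

\begin{example}
Let $d=4$, $f=\sum_i\binom4i a_i\,x_1^{4-i}x_2^i$ and $P_2(f):=a_0a_4-4a_1a_3+3a_2^2$. The matrix of $B_f$ has entries $b_{02}=b_{20}=16(a_0a_4-a_1a_3)$ and $b_{11}=16(a_0a_4+8a_1a_3-9a_2^2)$. Thus $P_2(f)=Q_1(B_f)$ for the linear invariant $Q_1(T):=(2t_{02}+2t_{20}-t_{11})/48$. By Cramer's rule, $Q_1(K_F)=-P_2(F)/(48\Cat(F))$. Formula \eqref{E:J} with $Q=Q_1^3$ and $r=1$ therefore gives
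$$
J(F)=-\frac{P_2(F)^3}{48^3\,\Cat(F)^2}\qquad\text{for}\qquad I(f)=\frac{P_2(f)^3}{\det B_f}.
$$
\end{example}

\begin{remark}
Proposition \ref{P:even} also recovers the main intermediate results of \cite{AI2}. By \eqref{E:bez}, the Bezoutian $B_f$ depends linearly and equivariantly on the Pl\"ucker vector $f_1\wedge f_2$. Hence pullback along $f\mapsto f_1\wedge f_2$ maps the $\SL_2$-invariants of degree $m$ in the homogeneous coordinate ring of $\Gr(2,S_{d-1})$ onto the invariants of degree $2m$ on $S_d$, for every $m$. In particular, $\nabla$ preserves semistability \cite[Prop.~5.2]{AI2}. Applying $\Proj$ to this surjection shows that the induced morphism $\PP(S_d)^{\rm ss}\gitq\SL_2\to\Gr(2,S_{d-1})^{\rm ss}\gitq\SL_2$ is a closed immersion \cite[Prop.~6.7]{AI2}.
\end{remark}

\begin{thebibliography}{HMSV}

\bibitem[AI1]{AI1} J. Alper and A. Isaev, Associated forms in classical invariant theory and their applications to hypersurface singularities, {\it Math. Ann.} {\bf 360} (2014), 799--823.

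\bibitem[AI2]{AI2} J. Alper and A. Isaev, Associated forms and hypersurface singularities: the binary case, {\it J. reine angew. Math.}, DOI 10.1515/crelle-2016-0008; arXiv:1407.6838.

\bibitem[C]{C} A. Cayley, A fourth memoir upon quantics, {\it Philos. Trans. Roy. Soc. London} {\bf 148} (1858), 415--427.

\bibitem[EI]{EI} M. Eastwood and A. Isaev, Extracting invariants of isolated hypersurface singularities from their moduli algebras, {\it Math. Ann.} {\bf 356} (2013), 73--98.

\bibitem[F]{F} M. Fedorchuk, GIT semistability of Hilbert points of Milnor algebras, {\it Math. Ann.} {\bf 367} (2017), 441--460; arXiv:1508.06991.

\bibitem[FI1]{FI1} M. Fedorchuk and A. Isaev, Stability of associated forms, arXiv:1703.00438.

\bibitem[FI2]{FI2} M. Fedorchuk and A. Isaev, Associated form morphism, arXiv:1807.02082.

\bibitem[H]{H} P. Hall, On representatives of subsets, {\it J. London Math. Soc.} {\bf 10} (1935), 26--30.

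\bibitem[HMSV]{HMSV} B. Howard, J. Millson, A. Snowden and R. Vakil, The moduli space of $n$ points on the line is cut out by simple quadrics when $n$ is not six, arXiv:math/0607372.

\bibitem[K]{K} A. B. Kempe, On regular difference terms, {\it Proc. London Math. Soc.} {\bf 25} (1894), 343--359.

\bibitem[KR]{KR} J. P. S. Kung and G.-C. Rota, The invariant theory of binary forms, {\it Bull. Amer. Math. Soc. (N.S.)} {\bf 10} (1984), 27--85.

\bibitem[L]{L} F. I. Lander, The Bezoutian and the inversion of Hankel and Toeplitz matrices (in Russian), {\it Mat. Issled.} {\bf 9} (1974), 69--87.

\bibitem[SS]{SS} G. Scheja and U. Storch, \"Uber Spurfunktionen bei vollst\"andigen Durchschnitten, {\it J. reine angew. Math.} {\bf 278/279} (1975), 174--190.

\bibitem[W]{W} H. Weyl, {\it The Classical Groups: Their Invariants and Representations}, Princeton University Press, Princeton, 1939.

\end{thebibliography}

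\end{document}
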